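\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, amsmath}
\title[Volumes of weighted hypersurfaces and complete intersections]{On the volumes of minimal varieties arising from weighted hypersurfaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $\vartheta=\sqrt{1+\sqrt2}=1.553\ldots$. We prove that an $n$-fold of general type has canonical volume at least $2^{-\vartheta^{n+o(n)}}$ if it is birational to a nondegenerate toric hypersurface, or to a quasismooth weighted complete intersection of any codimension with canonical singularities. The first class contains the general weighted hypersurfaces, whatever their singularities. The bounds are explicit, and come with bounds for pluricanonical birationality. It follows that these constructions cannot reach the rate $2^{-2^n}$ attained by klt weighted hypersurfaces. The same holds for terminal Calabi--Yau weighted complete intersections.
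\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Hacon--McKernan, Takayama and Tsuji \cite{HM, Tak, Tsu}, the canonical volumes of smooth projective $n$-folds of general type have a positive infimum $v_n$. There is also a least integer $r_n$ such that their $m$-canonical maps are birational for all $m\geq r_n$. The values of these constants are the subject of \cite[Questions 1.1 and 1.2]{CJL}. The equality $v_3=\frac1{420}$ was recently obtained by Bie, Du and Yu \cite{BDY}.

The standard examples with small volume come from weighted projective spaces. Iano-Fletcher \cite{Fle} listed quasismooth weighted complete intersections which are already minimal. Chen, Jiang and Li \cite{CJL} started instead from hypersurfaces with a non-canonical point and passed to their minimal models. In large dimension, Esser, Totaro and Wang \cite{ETW} found quasismooth hypersurfaces with canonical singularities and volume less than $2^{-2^{n/2}}$. If klt singularities are allowed, Sylvester's sequence gives hypersurfaces with volume roughly $2^{-2^n}$ \cite{TW}, close to that of Koll\'ar's conjecturally extremal pair. Accordingly, $v_n$ is expected in \cite{ETW} to lie between these two rates.

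\begin{question}\label{Q}
Can smooth $n$-folds of general type have volume $2^{-2^{n-o(n)}}$?
\end{question}

We show that the answer is negative for all varieties obtained by the constructions above. The key point is that, in each of them, canonical singularities force a one-sided Diophantine condition. Write
$$\vartheta=\sqrt{1+\sqrt2}=1.553\ldots,$$
and for $t\in\bR$ let $\delta(t)\in[-\frac12,\frac12)$ be the number congruent to $t$ modulo $\bZ$.

\begin{thm}\label{crit}
Let $0<\eta\leq\frac14$, let $p_1,\dots,p_s\in\bR$, and let $q_1,\dots,q_N,\varepsilon\in(0,1]$. Call a positive integer $k$ \emph{admissible} if
$$k\varepsilon\leq\eta,\qquad |\delta(kp_l)|\leq\eta\ \text{ for all }l,\qquad |\delta(kq_i)|\leq\eta\ \text{ for all }i.$$
Call an index $i$ \emph{negative} for $k$ if $\delta(kq_i)\leq-\eta q_i$. Suppose that every admissible $k$ has at least two negative indices. Then
$$\varepsilon\geq\eta^{4(s+2)\vartheta^{N+1}}.$$
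\end{thm}

Our main theorems are the following two applications.

\begin{thm}\label{main1}
Let $Y$ be a smooth projective $n$-fold of general type which is birational to a nondegenerate hypersurface in $(\bC^*)^{n+1}$. Put $A_n=(n+4)^{48\vartheta^n}$. Then $\Vol(Y)\geq A_n^{-n}$, and $|mK_Y|$ is birational for all $m\geq A_n$.
\end{thm}

Theorem~\ref{main1} applies whenever $Y$ is birational to a general hypersurface in a weighted projective space. There is no restriction on the amplitude, or on the number and type of non-canonical singularities.

\begin{thm}\label{main2}
Let $X=X_{d_1,\dots,d_c}\subset\bP(a_1,\dots,a_{n+c+1})$ be a well-formed quasismooth weighted complete intersection of dimension $n$ which is not an intersection with a linear cone. Put $\alpha=\sum d_l-\sum a_i$ and $B_n=(n+4)^{1240(n+2)^2\vartheta^n}$.
\begin{enumerate}
\item If $\alpha>0$ and $X$ has canonical singularities, then $\sum d_l\leq\alpha B_n$, $K_X^n\geq B_n^{-n}$, and $|mK_X|$ is birational for all $m\geq B_n$.
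\item If $\alpha=0$ and $X$ has terminal singularities, then $\sum d_l\leq B_n$ and $\OO_X(1)^n\geq B_n^{-n-1}$.
\end{enumerate}
\end{thm}

The constant $B_n$ does not depend on the codimension $c$. Combining Theorems~\ref{main1} and~\ref{main2}(1) with \cite[Theorem 1.1]{ETW}, the infimum $v$ of the volumes in either class satisfies
$$(\sqrt2)^{\,n}\leq\log_2\frac1v\leq\vartheta^{\,n+o(n)}\qquad(n\geq3).$$
We do not answer Question~\ref{Q} for arbitrary varieties of general type, so we obtain no bound for $v_n$ or $r_n$ themselves. Nor do we claim that $\vartheta$ is optimal.

Simultaneous approximation is the classical tool for bounding lattice simplices with an interior lattice point; see Hensley \cite{Hen}, Lagarias--Ziegler \cite{LZ} and Averkov \cite{Ave}. In the language of Theorem~\ref{crit}, that situation gives one negative index and the Sylvester rate $2^N$. Having two negative indices is a linear version of the $2$-increasing sequences of Loh and Gowers--Long \cite{GL}. The usual pigeonhole bound for such sequences gives the Fibonacci rate, and an argument with two consecutive scales lowers it to $\vartheta$. For Theorem~\ref{main1} we use the Fine interior, following Ishii \cite{Ish} and Batyrev \cite{Bat}, and a rounding argument of Chv\'atal--Gomory type. For Theorem~\ref{main2} we use Landau's step function, whose connection with quotient singularities appears in \cite{Bor, CG}.

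The paper is organized as follows. Section~\ref{sec2} recalls the necessary background. Theorem~\ref{crit} is proved in Section~\ref{sec3}, Theorem~\ref{main1} in Section~\ref{sec4}, and Theorem~\ref{main2} in Section~\ref{sec5}. The examples in Section~\ref{sec6} show that the assumptions on singularities are needed.

\section{Preliminaries}\label{sec2}

We work over $\bC$, and $n\geq1$.

\subsection{Canonical volume and pluricanonical maps}\

The canonical volume of a smooth projective $n$-fold $Y$ is
$$\Vol(Y)=\lim_{m\to\infty}\frac{n!\,h^0(Y,mK_Y)}{m^n}.$$
It is a birational invariant, and equals $K_X^n$ if $Y$ is birational to a variety $X$ with canonical singularities and $K_X$ nef. The next lemma is standard.

\begin{lem}\label{bir}
Let $L$ be a big and base point free divisor on $Y$. Suppose that $\lambda K_Y\sim_\bQ L+E$, where $\lambda\in\bQ_{>0}$ and $E\geq0$. Then $\Vol(Y)\geq\lambda^{-n}$, and $|mK_Y|$ is birational for all $m>2n\lambda+1$.
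\end{lem}

\begin{proof}
The first statement follows from $L^n\geq1$. Let $\varphi$ be the morphism given by $|L|$. Take distinct points $x,y$ outside $E$ which lie in finite fibers of $\varphi$. Let $D_x\sim_\bQ nL$ be $n$ times the average of many general members of $|L|$ through $x$, and define $D_y$ in the same way. Put $\mu=(m-1)/\lambda>2n$. Both $x$ and $y$ are isolated points of the cosupport of the multiplier ideal of $D=D_x+D_y+\mu E$. The divisor $(m-1)K_Y-D\sim_\bQ(\mu-2n)L$ is nef and big. By Nadel vanishing \cite[Theorem 9.4.8]{Laz}, $|mK_Y|$ separates $x$ and $y$.
\end{proof}

\subsection{Cyclic quotient singularities}\

We write $\{t\}=t-\rounddown{t}$.

\begin{lem}[Reid--Tai, {\cite[4.11]{Rei}}]\label{RT}
A cyclic quotient singularity $\frac1r(e_1,\dots,e_n)$, with the action free in codimension one, is canonical (resp.\ terminal) if and only if $\sum_i\{ke_i/r\}\geq1$ (resp.\ $>1$) for $k=1,\dots,r-1$.
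\end{lem}

\subsection{Nondegenerate hypersurfaces and the Fine interior}\label{fine}\

Let $M\simeq\bZ^{n+1}$ be the character lattice of a torus $T$. Let $Z\subset T$ be defined by a Laurent polynomial whose Newton polytope $P\subset M_\bR$ has dimension $n+1$. (If the dimension is smaller, then $Z$ has a torus factor and is not of general type.) One calls $Z$ \emph{nondegenerate} if its closure in the toric variety of $P$ is transversal to all orbits. This holds for general coefficients.

For a nonzero vector $\nu$ of the dual lattice, put
$$\ell_\nu(x)=\langle x,\nu\rangle-\min_{y\in P}\langle y,\nu\rangle.$$
This affine function is nonnegative on $P$ and takes integer values on $M$. The \emph{Fine interior} of $P$ is
$$F=\{x\in M_\bR\mid \ell_\nu(x)\geq1\text{ for all }\nu\neq0\}.$$

\begin{thm}[\cite{Ish, Bat}]\label{IB}
Finitely many of the inequalities $\ell_\nu\geq1$ suffice to define $F$. If $Y$ is a smooth projective model of a nondegenerate $Z$, then $\kappa(Y)=-\infty$ when $F=\emptyset$, and $\kappa(Y)=\min\{\dim F,n\}$ otherwise.
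\end{thm}

Take $Y$ to be the closure of $Z$ in a smooth projective toric variety $V$ whose fan refines the normal fan of $P$. Each lattice point of $mF$ gives a section of $m(K_V+Y)$, and hence a nonzero section of $mK_Y$.

Assume now that $Y$ is of general type. Let $H$ be the affine span of $F$, and put $P_0=P\cap H$. Call $\nu$ \emph{flat} if $\ell_\nu\equiv1$ on $F$.

\begin{lem}\label{flat}
If $\dim F=n+1$, no vector is flat. If $\dim F=n$, there are exactly two flat vectors $\pm\nu_0$, and $\ell_{\nu_0}+\ell_{-\nu_0}\equiv2$. In both cases $2P_0$ is a lattice polytope, and its lattice points define a generically finite map on $Z$.
\end{lem}

\begin{proof}
The first case is clear. In the second, let $\pm\nu_0$ be the primitive normals of $H$. A flat vector is a multiple of $\nu_0$. Since $\ell_{k\nu}=k\ell_\nu$ for $k>0$, it is also primitive. If we move off $H$ from a relative interior point of $F$, in either direction, one of the finitely many defining inequalities fails at once. That inequality is an equality on all of $F$. So $\nu_0$ and $-\nu_0$ are both flat, and the constant function $\ell_{\nu_0}+\ell_{-\nu_0}$ equals $2$.

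Thus $\ell_{\nu_0}$ takes only the values $0,1,2$ at the vertices of $P$. Every vertex of $P_0$ is therefore a vertex of $P$ or the midpoint of an edge. As $\dim P_0=n$, the lattice points of $2P_0$ define a quasi-finite map on $T/\nu_0(\bC^*)$. Since $Z$ is of general type, it is not a union of $\nu_0(\bC^*)$-orbits, so its projection to this quotient is generically finite.
\end{proof}

\subsection{Weighted complete intersections}\label{wci}\

We follow \cite{Fle}. Let $X$ be as in Theorem~\ref{main2}, with equations $f_1,\dots,f_c$ and affine cone $C$. We order the weights and degrees so that
$$a_1\geq\dots\geq a_{n+c+1},\qquad d_1\geq\dots\geq d_c.$$
Quasismoothness means that $df_1,\dots,df_c$ are independent at every point of $C\setminus\{0\}$. In particular $C$ is reduced and irreducible. Well-formedness implies that $\bC^*$ acts on $C$ freely in codimension one, and that $K_X=\OO_X(\alpha)$. As $X$ is not an intersection with a linear cone, no $f_l$ has a linear term. Hence $C$ lies in no coordinate hyperplane.

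\begin{lem}[cf.\ {\cite[Lemma 18.14]{Fle}, \cite{CCC}}]\label{degrees}
For $1\leq l\leq c$, we have $d_l>a_l$ and $d_l\geq2a_{n+l}$.
\end{lem}

\begin{proof}
Let $\Lambda_m$ be the coordinate subspace spanned by the first $m$ axes. If $d_l\leq a_l$, then $f_l,\dots,f_c$ and their differentials vanish on $\Lambda_l$. The polynomials $f_1,\dots,f_{l-1}$ have a nonzero common zero on $\Lambda_l$, which contradicts quasismoothness. If $d_l<2a_{n+l}$, then $f_l,\dots,f_c$ vanish on $\Lambda_{n+l}$. Then $\dim(C\cap\Lambda_{n+l})\geq n+1$, so $C$ lies in the proper subspace $\Lambda_{n+l}$, a contradiction.
\end{proof}

\section{The approximation criterion}\label{sec3}

We use freely that $\delta(t\pm t')=\delta(t)\pm\delta(t')$ whenever $|\delta(t)|+|\delta(t')|<\frac12$.

\begin{proof}[Proof of Theorem~\ref{crit}]
{\bf Step 0}. Notation and setting.

If $q_i<\varepsilon$ and $k\varepsilon\leq\eta$, then $0<kq_i<\eta$. Such an index imposes no condition on $k$ and is never negative, so we discard it. Order the remaining numbers as $q_1\geq\dots\geq q_J$, where $0\leq J\leq N$, and put $q_{J+1}=\varepsilon$. Set $Q_j=q_1\cdots q_j$, with $Q_j=1$ for $j\leq0$. Note that
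\begin{equation}\label{tail}
0<\delta(kq_i)=kq_i\leq\eta\qquad\text{if } 0<k\leq\eta/q_{j+1}\text{ and } i>j.
\end{equation}

The circle $\bR/\bZ$ can be cut into at most $\eta^{-2}$ half-open arcs of length at most $\eta/2$, which we call \emph{coarse}. For each $i$, it can also be cut into at most $\eta^{-2}/q_i$ half-open arcs of length at most $\eta q_i/2$, which we call \emph{fine}. For $j'\leq j\leq J$, the \emph{$(j',j)$-type} of an integer $k$ records
\begin{itemize}
\item the coarse arc containing $kp_l$, for each $l$;
\item the fine arc containing $kq_i$, for $1\leq i\leq j'$;
\item the coarse arc containing $kq_i$, for the remaining $i\leq j$.
\end{itemize}
There are at most $\eta^{-2(s+j)}/Q_{j'}$ such types.
\medskip

{\bf Step 1}. The first inequality.

Let $0\leq j\leq J$. Suppose that two distinct integers in $[0,\eta/q_{j+1}]$ have the same $(j-1,j)$-type. By \eqref{tail}, their positive difference is admissible, and no index other than $j$ is negative for it. This is impossible. Counting types, we get
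\begin{equation}\label{first}
q_{j+1}\geq\eta^{2(s+j)+1}Q_{j-1}.
\end{equation}

{\bf Step 2}. An auxiliary integer.

Fix $j$ with $2\leq j\leq J-1$. In the interval $[0,\eta/(2q_{j+1})]$ there are integers $k_1<\dots<k_R$ of the same $(j-2,j)$-type, where $R\geq1$ and
\begin{equation}\label{R}
R\geq\eta^{2(s+j)+2}\,Q_{j-2}/q_{j+1}.
\end{equation}
Each difference $k_{r+1}-k_r$ is admissible, and only $j-1$ and $j$ can be negative for it. So both are negative.

Put $u=k_R-k_1$ and $\beta=-\delta(uq_j)$. The points $k_rq_j$ lie in a single coarse arc, and so do the points $k_rq_{j-1}$. We may therefore add up the consecutive differences, and obtain
\begin{equation}\label{u1}
-\frac\eta2<\delta(uq_{j-1})\leq0,\qquad (R-1)\eta q_j\leq\beta<\frac\eta2.
\end{equation}
We also have
\begin{equation}\label{u2}
|\delta(up_l)|<\frac\eta2,\qquad|\delta(uq_i)|<\frac{\eta q_i}2\ \ (i\leq j-2),\qquad 0\leq uq_{j+1}\leq\frac\eta2.
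\end{equation}

{\bf Step 3}. The second inequality.

Subtracting $u$ from an integer raises its $j$-th coordinate by $\beta$. At the next scale we therefore need less precision in that coordinate. Put $\beta'=(\beta+\eta q_j)/3$, so that $R\eta q_j/3\leq\beta'<\eta/2$. Modify the $(j-1,j+1)$-type by recording $kq_j$ in half-open arcs of length at most $\beta'$. The number of arcs needed is
$$\Big\lceil\frac1{\beta'}\Big\rceil\leq\frac9{8\beta'}\leq\frac1{R\eta^2q_j}.$$
So there are at most $\eta^{-2(s+j+1)}/(RQ_j)$ modified types.

We claim that the integers in $[0,\eta/q_{j+2}]$ have distinct modified types. Otherwise, let $k'>0$ be the difference of two of them with the same type. If $k'\leq u$, then by \eqref{tail} the integer $k'$ is admissible and only $j$ can be negative for it. This is impossible, so $k=k'-u$ is positive. By \eqref{tail}, \eqref{u1} and \eqref{u2}, we have $|\delta(kp_l)|<\eta$ for all $l$, and
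\begin{align*}
|\delta(kq_i)|&<\eta q_i&&\text{for } i\leq j-2,\\
-\eta q_i/2<\delta(kq_i)&<\eta&&\text{for } i=j-1,\\
-\eta q_i/3\leq\beta-\beta'<\delta(kq_i)&<\eta&&\text{for } i=j,\\
|\delta(kq_i)|&<\eta&&\text{for } i=j+1,\\
0<kq_i&\leq\eta&&\text{for } i\geq j+2.
\end{align*}
Thus $k$ is admissible and only $j+1$ can be negative for it. This contradiction proves the claim.

Counting types gives $q_{j+2}\geq\eta^{2(s+j)+3}RQ_j$. Together with \eqref{R}, this yields
\begin{equation}\label{second}
Q_{j+2}\geq\eta^{4(s+j)+5}\,Q_j^2\,Q_{j-2}\qquad(2\leq j\leq J-1).
\end{equation}

{\bf Step 4}. Solving the recursion.

For $0\leq j\leq J+1$, write $Q_j=\eta^{y_j}$ and put $z_j=y_j+2(s+j)+7$. By \eqref{first}, as far as these terms are defined,
$$z_0=2s+7,\quad z_1\leq4s+10,\quad z_2\leq6s+15,\quad z_3\leq10s+23.$$
Hence $z_j\leq4(s+2)\vartheta^j$ for $j\leq3$. By \eqref{second}, $z_{j+2}\leq2z_j+z_{j-2}$ for $j\geq2$. Since $\vartheta^4=2\vartheta^2+1$, the bound $z_j\leq4(s+2)\vartheta^j$ holds for all $j\leq J+1$. We conclude that
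$$\varepsilon\geq Q_{J+1}\geq\eta^{4(s+2)\vartheta^{N+1}}.\qedhere$$
\end{proof}

\section{Canonical volumes of nondegenerate hypersurfaces}\label{sec4}

Keep the notation of Subsection~\ref{fine}, and assume that $Y$ is of general type. Put $\varepsilon_n=(n+4)^{-46\vartheta^n}$. We first study linear relations among the functions $\ell_\nu$. We then deduce by duality that $F$ contains a translate of $\varepsilon_nP_0$.

\subsection{Relations among supporting functions}\

\begin{prop}\label{relation}
Let $\nu_1,\dots,\nu_N$ be nonzero vectors of the dual lattice, where $N\leq n+2$ and at most one $\nu_i$ is flat. Write $\ell_i=\ell_{\nu_i}$. Suppose that $\sum q_i\ell_i\equiv1$ on $M_\bR$, with all $q_i>0$. Then $1-\sum q_i\geq\varepsilon_n$.
\end{prop}

\begin{proof}
Put $\varepsilon=1-\sum q_i$. Since no $\ell_i$ is constant, $N\geq2$, so some $\nu_i$ is not flat. Evaluating the relation at a relative interior point of $F$ gives $\varepsilon>0$.

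We apply Theorem~\ref{crit} with $\eta=\frac1{n+4}$, $s=1$ and $p_1=\frac13$. As $12\vartheta^3<46$, it suffices to check its hypothesis. Assume, to the contrary, that some admissible $k$ has at most one negative index. The condition on $kp_1$ shows that $3$ divides $k$, so $k\geq3$.

The numbers $m_i=kq_i-\delta(kq_i)$ are nonnegative integers. Their sum differs from $k$ by at most $(N+1)\eta<1$, hence equals $k$. Let $j$ be the negative index if there is one, and otherwise any index with $m_j>0$. In both cases $m_j\geq1$. Put $m'_j=m_j-1$ and $m'_i=m_i$ for $i\neq j$, so that $\sum m'_i=k-1$. Consider the affine function
$$g=k-\sum_im'_i\ell_i=\big(1+\delta(kq_j)\big)\ell_j+\sum_{i\neq j}\delta(kq_i)\,\ell_i.$$
The first expression shows that $g$ takes integer values on $M$. Since $\delta(kq_i)>-\eta q_i$ for $i\neq j$, the second shows that
$$g\geq(1-\eta)\ell_j-\eta\qquad\text{on }P.$$

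In particular $g>-1$ at the vertices of $P$. By integrality, $g\geq0$ on $P$. The same inequality shows that $g$ is not identically zero. So either $g$ is a positive integer constant, or $g\geq\ell_\nu$, where $\nu\neq0$ is the linear part of $g$. In both cases $g\geq1$ on $F$, that is,
$$\sum_im'_i(\ell_i-1)\leq0\qquad\text{on }F.$$
Every term of this sum is nonnegative on $F$. Hence $\nu_i$ is flat whenever $m'_i>0$. At most one $\nu_i$ is flat, so $g=k-(k-1)\ell_i$ for that index $i$. By Lemma~\ref{flat}, $\ell_i$ takes the value $2$ at some point of $P$. At that point $g=2-k<0$, a contradiction.
\end{proof}

\subsection{The size of the Fine interior}\

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{IB}, there is a finite set $S$ of non-flat vectors such that $F=\{x\in H\mid\ell_\nu(x)\geq1\text{ for all }\nu\in S\}$. Put
$$\tau=\max_{x\in H}\ \min_{\nu\in S}\ \ell_\nu(x).$$
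As $F$ is a nonempty rational polytope, the maximum is attained at a rational point $x_0$. Since no $\nu\in S$ is flat, $\tau>1$.

By linear programming duality and Carath\'eodory's theorem, some convex combination $\sum\lambda_i\ell_{\nu_i}$, with $\nu_i\in S$ and at most $\dim H+1$ terms, is identically $\tau$ on $H$. If $H=M_\bR$, then Proposition~\ref{relation}, with $q_i=\lambda_i/\tau$, gives $1-1/\tau\geq\varepsilon_n$.

If $H$ is a hyperplane, then $\sum\lambda_i\ell_{\nu_i}-\tau$ is a multiple of $\ell_{\nu_0}-1=1-\ell_{-\nu_0}$. After possibly replacing $\nu_0$ by $-\nu_0$, we get
$$\sum\lambda_i\ell_{\nu_i}+\mu\,\ell_{\nu_0}\equiv\tau+\mu\qquad\text{on }M_\bR$$
for some $\mu\geq0$. This relation has at most $n+2$ terms, so Proposition~\ref{relation} gives
$$1-\frac1\tau\geq\frac{\tau-1}{\tau+\mu}\geq\varepsilon_n.$$

In both cases, put $\varepsilon=1-1/\tau\in\bQ$. For $y\in P_0$, the point $(1-\varepsilon)x_0+\varepsilon y$ lies in $H$, and each $\ell_\nu$ with $\nu\in S$ is at least $(1-\varepsilon)\tau=1$ there. Hence
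$$(1-\varepsilon)x_0+\varepsilon P_0\subset F.$$
For sufficiently divisible $m$, the polytope $mF$ therefore contains a lattice translate of $\frac{m\varepsilon}2(2P_0)$.

Replace $Y$ by a higher model on which the lattice points of $2P_0$ define a morphism, and let $L$ be the pullback of a hyperplane. By Lemma~\ref{flat}, $L$ is big. The sections given by the lattice points of $mF$ show that $mK_Y-\frac{m\varepsilon}2L$ is linearly equivalent to an effective divisor. So Lemma~\ref{bir} applies with $\lambda=2/\varepsilon$. Since $2n\lambda+1\leq4n/\varepsilon_n+1<A_n$, the theorem follows.
\end{proof}

\section{Canonical volumes of weighted complete intersections}\label{sec5}

Keep the notation of Subsection~\ref{wci}. Throughout this section, either $\alpha>0$ and $X$ is canonical, or $\alpha=0$ and $X$ is terminal. Put
$$D=\sum_{l=1}^cd_l,\qquad\sigma=\sum_{l=1}^c(d_l-a_l)=\alpha+\sum_{i=1}^{n+1}a_{c+i}.$$

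\subsection{The step function}\

Define the right-continuous step function
$$\Delta(t)=\sum_{l=1}^c\rounddown{d_lt}-\sum_{i=1}^{n+c+1}\rounddown{a_it}.$$

\begin{lem}\label{landau}
If $0<t'<t<1$ and $\Delta(t)<\Delta(t')$, then $\Delta(t)\geq2$.
\end{lem}

\begin{proof}
Let $t_0$ be the last point of $(t',t]$ at which $\Delta$ jumps down. Then $\Delta(t)\geq\Delta(t_0)$, and
$$\#\{i\mid a_it_0\in\bZ\}>\#\{l\mid d_lt_0\in\bZ\}.$$
Let $\zeta=e^{2\pi\sqrt{-1}\,t_0}\neq1$. If $d_lt_0\notin\bZ$, then $f_l$ vanishes identically on the subspace fixed by $\zeta$. By the inequality above, $\zeta$ therefore fixes a point $p\in C\setminus\{0\}$.

By quasismoothness, there is an exact sequence
$$0\to T_pC\to\bC^{n+c+1}\to\bC^c\to0$$
of representations of the stabilizer of $p$. The middle term has weights $a_i$, and the last has weights $d_l$. Near the image of $p$, the variety $X$ is the quotient of a slice by this stabilizer, which acts freely in codimension one. The space $T_pC$ is the sum of the tangent space of the slice and a trivial representation. So the Reid--Tai sum of $\zeta$ is
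$$\sum_i\{a_it_0\}-\sum_l\{d_lt_0\}=\Delta(t_0)-\alpha t_0.$$
By Lemma~\ref{RT}, $\Delta(t_0)>1$ under either of our assumptions.
\end{proof}

\subsection{The degrees and the largest weights}\

The next lemma is the reason that the codimension does not appear in Theorem~\ref{main2}. Related estimates, obtained from quasismoothness, can be found in \cite{CCC, JJC}.

\begin{lem}\label{size}
We have $d_1\leq8\sigma$ and $D\leq(16n+2)\sigma$.
\end{lem}

\begin{proof}
For $d>a>0$ and $w>0$, we have
\begin{equation}\label{int}
\int_0^w\big(\rounddown{dt}-\rounddown{at}\big)\,\mathrm{d}t\leq2w^2(d-a).
\end{equation}
Indeed, if $d\geq2a$, the integral is at most $dw^2/2\leq w^2(d-a)$. If $d<2a$, it is at most $\sum_{1\leq k\leq dw}(k/a-k/d)\leq(dw)^2(d-a)/(ad)$.

Suppose that $d_1>8\sigma$. By Lemma~\ref{degrees}, $d_1$ exceeds every weight, so $\Delta(1/d_1)\geq1$. By Lemma~\ref{landau}, $\Delta\geq1$ on $[1/d_1,1)$. On the other hand, $\Delta(t)\leq\sum_{l\leq c}(\rounddown{d_lt}-\rounddown{a_lt})$, and each term of this sum is nonnegative. Applying \eqref{int} with $w=2/d_1<1$, we get $1/d_1\leq8\sigma/d_1^2$, a contradiction.

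For the second statement, Lemma~\ref{degrees} gives
$$D-\sigma=\sum_{l=1}^ca_l\leq na_1+\sum_{l=1}^ca_{n+l}\leq8n\sigma+\frac D2.\qedhere$$
\end{proof}

\subsection{The bound on the degrees}\

\begin{prop}\label{sigma}
Let $\alpha'=\max\{\alpha,1\}$. Then $\sigma/\alpha'\leq(n+4)^{1237(n+2)^2\vartheta^n}$.
\end{prop}

\begin{proof}
If $\alpha\geq a_{c+1}$, then $\sigma\leq(n+2)\alpha$ and we are done. So we may assume that $\sigma\leq(n+2)a_{c+1}$. Call $d_1,\dots,d_c$ and $a_1,\dots,a_{c+1}$ \emph{large}. By Lemmas~\ref{degrees} and~\ref{size}, every large number $b$ satisfies
\begin{equation}\label{large}
\frac1{n+2}\leq\frac b\sigma\leq8.
\end{equation}
Moreover $c\leq D/a_{c+1}\leq(16n+2)(n+2)$, so $2c+2\leq32(n+2)^2$.

We apply Theorem~\ref{crit} with
$$\eta=(n+4)^{-4},\qquad\varepsilon=\frac{\alpha'}\sigma,\qquad q_i=\frac{a_{c+i}}\sigma\quad(1\leq i\leq n+1),$$
taking for $p_1,\dots,p_s$ the $2c$ numbers $d_l/\sigma$ and $a_l/\sigma$ with $l\leq c$. As $512\vartheta^2<1237$, it suffices to check its hypothesis.

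Let $k$ be admissible. For a weight or degree $b$, let $m(b)$ be the integer nearest to $kb/\sigma$. The integer $\sum m(d_l)-\sum m(a_i)$ differs from $k\alpha/\sigma\in[0,\eta]$ by at most $(2c+n+1)\eta$. Since $(2c+n+2)\eta<1$, we have
\begin{equation}\label{balance}
\sum_lm(d_l)=\sum_im(a_i).
\end{equation}

Put $\gamma=2(n+2)\eta$ and $t_\pm=(k\pm\gamma)/\sigma$. Then $0<t_-<t_+\leq2\eta<1$. If $b$ is large, then $2\eta\leq\gamma b/\sigma<1-\eta$ by \eqref{large}, and so
$$\rounddown{bt_-}=m(b)-1,\qquad\rounddown{bt_+}=m(b).$$
There are $c$ large degrees and $c+1$ large weights. Hence $\Delta(t_+)<\Delta(t_-)$, and Lemma~\ref{landau} gives $\Delta(t_+)\geq2$.

For $1\leq i\leq n+1$, we have
$$a_{c+i}t_+=m(a_{c+i})+\delta(kq_i)+\gamma q_i.$$
Thus $\rounddown{a_{c+i}t_+}\geq m(a_{c+i})-1$ always, and $\rounddown{a_{c+i}t_+}\geq m(a_{c+i})$ unless $i$ is negative. By \eqref{balance}, $\Delta(t_+)$ is at most the number of negative indices. So there are at least two of them.
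\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{size} and Proposition~\ref{sigma},
\begin{equation}\label{D}
2nD/\alpha'+1<B_n.
\end{equation}
This gives the bound on the degrees in both cases. If $\alpha=0$, then Lemma~\ref{degrees} gives
$$\OO_X(1)^n=\frac{\prod d_l}{\prod a_i}\geq\frac1{a_{c+1}\cdots a_{n+c+1}}\geq\sigma^{-n-1}\geq B_n^{-n-1}.$$

Now let $\alpha>0$, so that $X$ is of general type. Let $\Gamma\subset\bZ^{n+c+1}$ be generated by the differences of exponents of monomials occurring in the same $f_l$. The subgroup of $(\bC^*)^{n+c+1}$ on which all characters in $\Gamma$ are trivial preserves $C$, and acts freely on a dense open subset of it. As $X$ is not uniruled, this subgroup has dimension one. So $\Gamma$ has finite index in the lattice of Laurent monomials of degree $0$.

Consider the products of one monomial from each $f_l$. They have degree $D$, and their ratios generate $\Gamma$. Hence $|\OO_X(D)|$ defines a generically finite map. Let $\pi\colon Y\to X$ be a resolution on which its moving part $L$ is free. We have $\OO_X(D)\sim_\bQ\frac D\alpha K_X$ and $K_Y\geq\pi^*K_X$. So Lemma~\ref{bir} applies with $\lambda=D/\alpha$, and the remaining statements follow from \eqref{D}.
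\end{proof}

\section{Examples}\label{sec6}

\begin{exmp}
For Iano-Fletcher's $3$-fold $X_{46}\subset\bP(23,7,6,5,4)$ of volume $\frac1{420}$, the first four downward jumps of $\Delta$ are at $\frac17,\frac16,\frac15,\frac14$. The value of $\Delta$ at each of them is $2$, so the bound in Lemma~\ref{landau} is attained.
\end{exmp}

\begin{exmp}
The weighted hypersurfaces of Totaro and Wang \cite{TW} are quasismooth, hence klt, and have ample canonical class with $K^n<2^{-2^n}$ for large $n$. So Theorem~\ref{main2}(1) fails without the assumption of canonical singularities.
\end{exmp}

\begin{exmp}
Let $s_0=2$ and $s_{m+1}=s_m(s_m-1)+1$ be Sylvester's sequence, and put $d=(2s_n-3)(s_n-1)$. By \cite[Proposition 3.1]{ETW}, the general hypersurface
$$X_d\subset\bP(d/s_0,\dots,d/s_{n-1},s_n-1,s_n-2)$$
is a quasismooth Calabi--Yau variety with canonical singularities, and $\OO_X(1)^n<2^{-2^n}$ for $n\geq2$. So ``terminal'' cannot be replaced by ``canonical'' in Theorem~\ref{main2}(2).
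\end{exmp}

\begin{thebibliography}{99}
\bibitem{Ave} G. Averkov, \emph{On the size of lattice simplices with a single interior lattice point}, arXiv:1103.0629.
\bibitem{Bat} V. V. Batyrev, \emph{Canonical models of toric hypersurfaces}, arXiv:2008.05814.
\bibitem{BDY} P. Bie, P. Du, Z. Yu, \emph{The minimum canonical volume of threefolds of general type}, arXiv:2611.12786.
\bibitem{Bor} A. Borisov, \emph{Quotient singularities, integer ratios of factorials, and the Riemann hypothesis}, Int. Math. Res. Not. (2008).
\bibitem{JJC} J.-J. Chen, \emph{Finiteness of Calabi--Yau quasismooth weighted complete intersections}, arXiv:1209.2491.
\bibitem{CCC} J.-J. Chen, J. A. Chen, M. Chen, \emph{On quasismooth weighted complete intersections}, arXiv:0908.1439.
\bibitem{CJL} M. Chen, C. Jiang, B. Li, \emph{On minimal varieties growing from quasismooth weighted hypersurfaces}, arXiv preprint (2020).
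\bibitem{CG} A. Corti, V. Golyshev, \emph{Hypergeometric equations and weighted projective spaces}, Sci. China Math. 54 (2011).
\bibitem{ETW} L. Esser, B. Totaro, C. Wang, \emph{Varieties of general type with doubly exponential asymptotics}, arXiv:2109.13383.
\bibitem{GL} W. T. Gowers, J. Long, \emph{The length of an $s$-increasing sequence of $r$-tuples}, arXiv:1609.08688.
\bibitem{HM} C. D. Hacon, J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006).
\bibitem{Hen} D. Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. 105 (1983).
\bibitem{Fle} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.
\bibitem{Ish} S. Ishii, \emph{The minimal model theorem for divisors of toric varieties}, Tohoku Math. J. 51 (1999).
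\bibitem{LZ} J. C. Lagarias, G. M. Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991).
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Rei} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem{Tak} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. 165 (2006).
\bibitem{TW} B. Totaro, C. Wang, \emph{Klt varieties of general type with small volume}, arXiv preprint (2021).
\bibitem{Tsu} H. Tsuji, \emph{Pluricanonical systems of projective varieties of general type II}, Osaka J. Math. 44 (2007).
\end{thebibliography}

\end{document}
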